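\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\AT}{AT}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{{\large \bf A token game for the Alon-Tarsi number\\
of a planar graph minus a matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Grytczuk and Zhu that deleting
a suitable matching from a planar graph leaves a graph with Alon-Tarsi number at
most $4$. One three-term identity reduces the theorem to a game in which tokens
are pushed along edges, and one recursive strategy wins the game. The proof uses
no orientations, no auxiliary vertices and no cancellation argument.
\end{abstract}

\section{Introduction}

This paper concerns the polynomial method for list colouring of planar graphs.
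All graphs are finite and simple. A graph is \emph{$k$-choosable} if it can be
properly coloured from any lists of $k$ colours given to its vertices. Planar
graphs are $5$-choosable by a theorem of Thomassen \cite{Thomassen}, and an
example of Voigt \cite{Voigt} shows that they need not be $4$-choosable. Cushing
and Kierstead \cite{CK} showed that lists of size $4$ do suffice if the
monochromatic edges are allowed to form a matching.

Order the vertices of a graph $G$ linearly. The \emph{graph polynomial} of $G$ is
$$P_G=\prod_{uv\in E(G),\ u<v}(x_v-x_u).$$
For $\eta:V(G)\to\mathbb Z$, let $c_{G,\eta}$ be the coefficient of
$\prod_v x_v^{\eta(v)}$ in $P_G$; it is $0$ if $\eta$ takes a negative value.
The monomial is \emph{non-vanishing} if $c_{G,\eta}\neq0$. The \emph{Alon-Tarsi
number} $\AT(G)$, introduced in \cite{JT}, is the least $k$ for which $P_G$ has
a non-vanishing monomial with all exponents smaller than $k$. A graph with
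$\AT(G)\le k$ is $k$-choosable, as shown by Alon and Tarsi \cite{AT}, and even
on-line $k$-choosable, as shown by Schauz \cite{Schauz}.

Zhu \cite{Zhu} strengthened Thomassen's theorem to $\AT(G)\le5$. Grytczuk and
Zhu \cite{GrZ} then strengthened the theorem of Cushing and Kierstead by finding,
in any planar graph $G$, a matching $M$ with $\AT(G-M)\le4$. They follow
Thomassen's induction. When the boundary has a chord, they factorise a
coefficient. Otherwise they expand the factors at a boundary vertex in three
separate subcases.

The simplest proof known to us is due to Gu and Zhu \cite{GuZ}. It expresses
coefficients as signed counts of Eulerian sub-digraphs, and treats chords by a
product formula. In the chordless case it adds paths of length two to the graph,
cancels Eulerian sub-digraphs by a parity-reversing bijection, and then removes
the new vertices one by one while tracking the out-degrees. Further proofs of
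$\AT(G)\le5$, based on weighted orientations, were given by Kozik and Podkanowicz
\cite{KP} and by Zhou, Zhu and Zhu \cite{ZZZ}.

In both proofs of the matching theorem, most of the work goes into showing that
coefficients survive the various steps of the induction. This suggests the
following question.

\begin{question}
Can the algebra be separated from the induction altogether?
\end{question}

We show that it can. We build the graph one edge at a time, always keeping a
non-vanishing monomial. An attempt to add an edge $uv$ by raising the exponent of
$u$ may fail. The point is that a failure is also useful, because it lowers the
exponent of $v$. Exponents cannot be negative, so failures are limited. This
observation is Lemma \ref{lem-game} below, and after it we only count tokens.

Several ingredients come from earlier work. The decomposition of the plane graph
is Thomassen's, with his two cases carried out together. The inductive conditions
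in Definition \ref{def-nice} are those of \cite{GrZ}, translated into tokens.
Identity (\ref{eq-edge}), read in the opposite direction, gives the folklore
lemma on edge deletion used in \cite{GuZ}, and Step 4 of our strategy is the
counterpart of the observation in \cite{GuZ} that the out-degree bound of the
removed boundary vertex drops at most once. Edges are also deleted at the expense
of budgets on their ends in \cite{ZZZ}, and tokens move along edges in the pebble
games for sparse graphs \cite{LS}. The contribution of this paper is the game
with two possible answers to each move, which replaces all the coefficient
arguments described above.

\section{The main result}

We give a self-contained proof of the following theorem.

\begin{theorem}[Grytczuk and Zhu \cite{GrZ}]\label{thm-main}
If $G$ is a planar graph, then $\AT(G-M)\le4$ for some matching $M$ of $G$.
\end{theorem}

We need a few definitions. A \emph{near-triangulation} is a plane graph whose
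outer face is bounded by a cycle and whose inner faces are triangles. We also
regard a single edge as a near-triangulation, equal to its own boundary. For a
matching $M$, let $d_M(v)\in\{0,1\}$ be the number of edges of $M$ at $v$.

\begin{definition}
The \emph{pushing game} on a graph has two players, Pusher and Chooser. At the
start each vertex holds three tokens. A vertex holding three tokens is
\emph{full}. In each round Pusher takes a token from a vertex $u$ and
\emph{pushes} it along a remaining edge $uv$. Chooser gives one of two answers:
\begin{itemize}
\item he \emph{erases} the edge $uv$ and discards the token, or
\item he keeps the edge and \emph{passes} the token to $v$, which is allowed only
if $v$ is not full.
\end{itemize}
\end{definition}

Thus a push towards a full vertex always erases the edge. Pusher can \emph{force}
an outcome if she can reach it in finitely many rounds, whatever Chooser answers.

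\begin{definition}\label{def-nice}
Let $e=v_1v_2$ be a boundary edge of a near-triangulation $G$. A position of the
game on $G$ is \emph{nice} for $(G,e)$ if
\begin{enumerate}
\item the remaining edges form a matching $M$ with $e\in M$,
\item $v_1$ and $v_2$ are full,
\item each boundary vertex $v$ holds at least $1+d_M(v)$ tokens.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-strategy}
For every near-triangulation $G$ and every boundary edge $e=v_1v_2$, Pusher can
force a position that is nice for $(G,e)$.
\end{theorem}

The next lemma links the game to the graph polynomial.

\begin{lemma}\label{lem-game}
On any graph $G$, Chooser can play so that $\AT(G-R)\le4$ at all times, where $R$
is the set of remaining edges.
\end{lemma}

\begin{proof}
In a given position, let $H=G-R$ be the spanning subgraph formed by the erased
edges, and let $\eta(v)$ be $3$ minus the number of tokens on $v$. As
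$\eta\le3$, it is enough for Chooser to maintain $c_{H,\eta}\ne0$. This holds at
the start, when $P_H=1$ and $\eta=0$.

Suppose $c_{H,\eta}\neq0$ and a token is pushed from $u$ towards $v$. Write $1_z$
for the indicator function of a vertex $z$. Since $P_{H+uv}=\pm(x_u-x_v)P_H$,
\begin{equation}\label{eq-edge}
\pm\, c_{H+uv,\ \eta+1_u}=c_{H,\eta}-c_{H,\ \eta+1_u-1_v}.
\end{equation}
If the left side is non-zero, Chooser erases $uv$. Otherwise
$c_{H,\,\eta+1_u-1_v}\ne0$. Then $\eta(v)\ge1$, so $v$ is not full, and Chooser
passes the token.
\end{proof}

Theorem \ref{thm-main} follows from these two statements. Indeed, we may assume
that $G$ has at least three vertices, and add edges to obtain a plane
triangulation $T$. Playing the strategies of Theorem \ref{thm-strategy} and Lemma
\ref{lem-game} against each other on $T$ yields a matching $M$ with
$\AT(T-M)\le4$. Put $M'=M\cap E(G)$. As $P_{G-M'}$ divides $P_{T-M}$, each
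non-vanishing monomial of $P_{T-M}$ is a multiple of a non-vanishing monomial of
$P_{G-M'}$. Hence $\AT(G-M')\le4$.

\begin{proof}[Proof of Theorem \ref{thm-strategy}]
We use induction on $|V(G)|$. If $G$ is a single edge, the starting position is
nice. Otherwise let $v_1v_2\ldots v_n$ be the boundary cycle. Go through the
neighbours of $v_n$ in their order around $v_n$, from $v_1$ across the interior
of $G$, and stop at the next boundary vertex. This gives a path
$v_1u_1\ldots u_kv_j$, where $k\ge0$, $2\le j\le n-1$, and all $u_i$ are interior
vertices. Let $G_1$ and $G_2$ be the near-triangulations in $G$ with boundaries
$$v_1v_2\ldots v_ju_k\ldots u_1\qquad\text{and}\qquad v_jv_{j+1}\ldots v_n,$$
respectively; either may be a single edge. Both are smaller than $G$, and they
share only the vertex $v_j$. Between them lies a fan of triangular faces at
$v_n$, so the edges of $G$ outside $G_1\cup G_2$ are
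$v_nv_1,v_nu_1,\ldots,v_nu_k$. Note that play on a subgraph changes nothing
outside that subgraph. Pusher proceeds as follows.

\medskip\noindent
{\bf Step 1.} By induction, she forces a nice position for $(G_2,v_jv_n)$. The
remaining edges of $G_2$ other than $v_jv_n$ form a matching $M_2$ that covers
neither $v_j$ nor $v_n$, and these two vertices are full.

\medskip\noindent
{\bf Step 2.} She pushes from $v_n$ towards the full vertex $v_j$. This erases
$v_jv_n$ and leaves two tokens on $v_n$.

\medskip\noindent
{\bf Step 3.} The graph $G_1$ is still in its starting position. By induction,
she forces a nice position for $(G_1,e)$, with matching $M_1$. Now $M_1\cup M_2$
is a matching that does not cover $v_n$. Each $u_i$ lies on the boundary of
$G_1$, so it holds at least $1+d_{M_1}(u_i)$ tokens.

\medskip\noindent
{\bf Step 4.} For each $i$ in turn, she pushes from $u_i$ towards $v_n$ until
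$u_iv_n$ is erased or $u_i$ has no tokens. If $u_iv_n$ survives, then all the
tokens of $u_i$ have been passed to $v_n$. But $v_n$ had room for only one more
token. So at most one edge $u_iv_n$ survives, and if one does, then
$d_{M_1}(u_i)=0$ and $v_n$ is full. Hence $M_1\cup M_2$ together with the
surviving edge, if any, is a matching $M$, and $v_n$ holds at least $2+d_M(v_n)$
tokens.

\medskip\noindent
{\bf Step 5.} She pushes from $v_n$ towards the full vertex $v_1$. This erases
$v_nv_1$ and leaves at least $1+d_M(v_n)$ tokens on $v_n$.

\medskip
The set of remaining edges is now $M$, which contains $e$. The vertices
$v_1,\ldots,v_j$ hold the tokens they had after Step 3, and $d_M=d_{M_1}$ on
them. The vertices $v_{j+1},\ldots,v_{n-1}$ hold the tokens they had after
Step~1, and $d_M=d_{M_2}$ on them. So the position is nice for $(G,e)$.
\end{proof}

\section{Some remarks}

Replace the factor of each edge $uv$ in $P_G$ by $ax_u+bx_v$, where $a$ and $b$
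are non-zero elements of a field and may depend on the edge. Then (\ref{eq-edge})
becomes
$$c_{H+uv,\ \eta+1_u}=a\,c_{H,\eta}+b\,c_{H,\ \eta+1_u-1_v},$$
and Chooser can answer by the same rule. Pusher's strategy does not refer to the
polynomial. So Theorem \ref{thm-main} holds for all these polynomials, which
includes its extension to signed graphs in \cite{GrZ}.

The same play also gives $\AT(T)\le5$ for a plane triangulation $T$. Whenever an
edge $u_iv_n$ survives Step 4, we have $\eta(v_n)=0$. By (\ref{eq-edge}), we may
add this edge to $H$ at that moment and raise $\eta(u_i)$ from $3$ to $4$,
keeping $c_{H,\eta}\neq0$. The rest of the argument is unaffected, since no later
push uses an edge at $u_i$. At the end we add $e$ in the same way, raising
$\eta(v_1)$ from $0$ to $1$. Now $H=T$, and the exponent $4$ occurs only at one
end of each edge of $M-e$. Passing to spanning subgraphs as before, we recover
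the following refinement of the theorem of \cite{Zhu}.

\begin{theorem}[Grytczuk and Zhu \cite{GrZ}]
The polynomial of a planar graph has a non-vanishing monomial in which all
exponents are at most $4$, and fewer than half of them are equal to $4$.
\end{theorem}

\end{document}
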